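\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\title[Sharp bounds for the inhomogeneous Landau equation]{Sharp pointwise bounds for the inhomogeneous Landau equation with moderately soft potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\gamma\in[-2,0]$, we show that solutions of the inhomogeneous Landau equation with controlled mass, energy and entropy densities decay like $|v|^{-(d+1+d\gamma/2)}$ at positive times. This improves the rate $|v|^{-1}$ obtained by Cameron, Silvestre and Snelson for $\gamma>-2$. We also gain a logarithm for short times, and we show that the polynomial tail disappears for large times, leaving a Gaussian bound. Examples in dimension three show that the estimate is optimal, jointly in $t$ and $v$, for $t\le \langle v\rangle^{-\gamma}$, and that the tail is optimal at all times if $\gamma<-1$. For $\gamma>-2$ and away from the initial time, the entropy bound can be replaced by the necessary condition that the mass does not concentrate at a single velocity.
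\end{abstract}
\maketitle

\section{Introduction}

This paper concerns upper bounds for solutions $f(t,x,v)\geq 0$ of the Landau equation
\begin{equation}\label{e:landau}
\partial_t f + v\cdot \nabla_x f = \nabla_v\cdot [\bar a\nabla_v f] + \bar b\cdot\nabla_v f + \bar c f
\end{equation}
in $(0,T_0)\times\R^d\times\R^d$, with $d\geq 2$. We normalize the coefficients as
\begin{align*}
\bar a(t,x,v) &= \int_{\R^d} \left(|w|^2 I - w\otimes w\right)|w|^{\gamma} f(t,x,v-w) \dd w,\\
\bar b(t,x,v) &= (d-1)\int_{\R^d} |w|^\gamma w f(t,x,v-w)\dd w,\\
\bar c(t,x,v) &= (d-1)(d+\gamma)\int_{\R^d} |w|^\gamma f(t,x,v-w)\dd w,
\end{align*}
so that $\bar b=-\nabla_v\cdot\bar a$ and $\bar c=\nabla_v\cdot\bar b$. Throughout, $\gamma\in[-2,0]$. If $d=2$ and $\gamma=-2$, the last formula is to be read as $\bar c=2\pi f$.

We work under the usual hydrodynamic hypotheses: for almost every $(t,x)$,
\begin{align}
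0<m_0\leq \int_{\R^d} f(t,x,v)\dd v &\leq M_0,\label{e:M}\\
\int_{\R^d} |v|^2 f(t,x,v)\dd v &\leq E_0,\label{e:E}\\
\int_{\R^d} f(t,x,v) \log f(t,x,v) \dd v &\leq H_0.\label{e:H}
\end{align}
For $\gamma\in(-2,0]$, Cameron, Silvestre and Snelson \cite[Theorem 1.1]{CSS} proved that these hypotheses imply
\begin{equation}\label{e:CSS}
f(t,x,v)\leq K(1+t^{-d/2})(1+|v|)^{-1},
\end{equation}
whatever the initial data. They also showed that the decay exponent cannot exceed $d+2$. Our first theorem gives the right exponent, and it includes the critical case $\gamma=-2$. We write $\br v=\max\{1,|v|\}$.

\begin{theorem}\label{t:main}
Let $\gamma\in[-2,0]$, and let $f$ be a bounded weak solution of \eqref{e:landau} satisfying \eqref{e:M}, \eqref{e:E} and \eqref{e:H}. Then
\begin{equation}\label{e:main}
f(t,x,v)\leq K_0\left(\br v^{-(d+1)}+t^{-d/2}\br v^{-(d+1+d\gamma/2)}\right)
\end{equation}
in $(0,T_0)\times\R^{2d}$. More precisely, $f(t,x,v)\leq K_0\,W\big(\br v,\min\{1,t\br v^\gamma\}\big)$, where
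\begin{equation}\label{e:W}
W(R,\tau):=\frac{R^{1-d}\,\tau^{-d/2}}{R^2+|\log\tau|},\qquad R\geq1,\quad 0<\tau\leq 1.
\end{equation}
The constant $K_0$ depends only on $d$, $\gamma$, $m_0$, $M_0$, $E_0$ and $H_0$.
\end{theorem}

In dimension three the exponent is $4+3\gamma/2$. The boundedness of $f$ is only used qualitatively, and no pointwise decay is assumed. For fixed $v$, the singularity at $t=0$ is $t^{-d/2}/|\log t|$.

After the time $\br v^{-\gamma}$, the polynomial tail continues to shrink. To describe this, we extend $W$ to $\tau>1$ by
\[
W(R,\tau):=\begin{cases}R^{-d-1}\tau^{-1+1/\gamma}, &\gamma<0,\\ R^{-d-1}e^{-(d-1)m_0(\tau-1)}, &\gamma=0.\end{cases}
\]

\begin{theorem}\label{t:gaussian}
Under the hypotheses of Theorem \ref{t:main}, there are $K_1,\alpha>0$, depending on the same quantities as $K_0$, such that
\[
f(t,x,v)\leq K_1\left(e^{-\alpha|v|^2}+W\big(\br v,t\br v^\gamma\big)\right)\qquad\text{in }(0,T_0)\times\R^{2d}.
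\]
\end{theorem}

In particular, a solution that satisfies these hypotheses for all negative times, such as a stationary or time-periodic one, lies below $K_1e^{-\alpha|v|^2}$. Maxwellians show that a Gaussian term is needed. The next result shows that $W$ is attained.

\begin{theorem}\label{t:sharp}
Let $d=3$ and $\gamma\in[-2,0]$. There are constants $E_0$, $H_0$ and $C$, depending only on $\gamma$, with the following property. Let $R\geq 1$ and $\tau>0$, with $\tau\leq 1$ if $\gamma\geq-1$. Then there exist a smooth, space homogeneous solution satisfying \eqref{e:M}, \eqref{e:E} and \eqref{e:H} with $m_0=M_0=1$, and a point $(t,v)$, such that
\[
C^{-1}R\leq \br v\leq CR,\qquad C^{-1}\tau\leq t\br v^\gamma\leq C\tau,\qquad f(t,v)\geq C^{-1}W(R,\tau).
\]
\end{theorem}

The choice $\tau=R^\gamma$ shows that the exponent $d+1+d\gamma/2$ cannot be increased. The restriction $d=3$ comes only from the existence theorem that we quote.

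Finally, we consider whether the entropy bound is needed. If $f$ is bounded and its mass density is bounded below, then for some $\delta_0>0$,
\begin{equation}\label{e:NC}
\int_{|v-v_0|\geq\delta_0}f(t,x,v)\dd v\geq\delta_0\qquad\text{for all }v_0\in\R^d\text{ and a.e. }(t,x).
\end{equation}
This necessary condition allows $f$ to concentrate near a line, or near two points, so it gives no uniform ellipticity for $\bar a$. Nevertheless, it is sufficient.

\begin{theorem}\label{t:noentropy}
Let $\gamma\in(-2,0]$, and let $f$ be a bounded weak solution of \eqref{e:landau} satisfying \eqref{e:M}, \eqref{e:E} and \eqref{e:NC}. For every $t_1>0$, the estimates of Theorems \ref{t:main} and \ref{t:gaussian} hold for $t\geq t_1$, with constants depending only on $d$, $\gamma$, $m_0$, $M_0$, $E_0$, $\delta_0$ and $t_1$.
\end{theorem}

Two questions are left open. We prove nothing for $\gamma<-2$. For $\gamma\in[-1,0]$, we do not determine the optimal rate at which the tail disappears when $t\gg\br v^{-\gamma}$.

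The formula \eqref{e:W} has a simple explanation. In the time $t=\tau R^{-\gamma}$, particles of speed $R$ spread over a spherical cap of radius $R\sqrt\tau$ and thickness $\sqrt\tau$. The energy and entropy bounds allow this cap a mass of order $(R^2+|\log\tau|)^{-1}$, and $W$ is this mass divided by the volume. The difficulty is that, in the same time, friction moves the cap inward by about $R\tau$. This can be much more than its thickness, and the friction depends on $(t,x)$ through the mass density, whose regularity we do not control. We therefore work in a box that contains the whole motion. In this box the diffusion across the spheres $|v|=\text{const}$ is very weak, and we need a local $L^\infty$ estimate with the exact dependence on this degeneracy. We obtain it from an $L^1$ averaging lemma that uses only derivatives along the spheres, together with their curvature.

\subsection{Related work}
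The closest earlier result is \eqref{e:CSS}. Its proof in \cite{CSS} combines the local estimates of Pascucci--Polidoro \cite{PP} and Golse--Imbert--Mouhot--Vasseur \cite{GIMV} with a change of variables that makes the equation uniformly elliptic on small cylinders. We keep the general plan of \cite{CSS}: a local estimate in terms of an $L^1$ norm, an anisotropic change of variables, and a bound on $\bar c$ in terms of the supremum being estimated. We also use their Gaussian barrier. The conditional regularity theory was developed further in \cite{HS,HST,Sn,SS}. In particular, \cite{HST} gives a continuation criterion for $\gamma\in(-2,0)$ without the entropy bound, using lower bounds on $f$ that depend on the initial data. Polynomial decay that is already present at $t=0$ is propagated in \cite{GHS}.

For the non-cutoff Boltzmann equation of order $2s<2$, Imbert, Mouhot and Silvestre \cite[Theorem 1.3]{IMS} proved the appearance of the decay $|v|^{-(d+1+d\gamma/(2s))}$. Our exponent is the formal limit of theirs as $s\to1$. Their proof uses the nonlocal diffusion at a contact point, and their constant depends on $s$. Fern\'andez-Real, Ros-Oton and Weidner \cite{FRW} treated both equations with $\gamma\geq0$ without the entropy bound. They assume moment bounds and a lower bound on the pressure tensor, which rules out concentration near lines.

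In the space homogeneous case, $L^\infty$ bounds for moderately soft potentials can be found in \cite{S,GG,ABL}. Our hypothesis \eqref{e:form} below is an $\eps$-Poincar\'e inequality of the kind used in \cite{GG,ABL}. Velocity averaging in $L^1$ requires some condition against concentration in $v$, as in Golse--Saint-Raymond \cite{GSR}. Our averaging lemma is proved by averaging along a family of trajectories, an idea we take from Guerand--Mouhot \cite{GM} and Dietert--Mouhot--Niebel--Zacher \cite{DMNZ}.

\subsection{Organization of the paper}
Section \ref{s:coeff} collects the estimates on the coefficients. Section \ref{s:local} contains the averaging lemma and the local $L^\infty$ estimate. Theorems \ref{t:main}, \ref{t:gaussian}, \ref{t:sharp} and \ref{t:noentropy} are proved in Sections \ref{s:global}, \ref{s:gaussian}, \ref{s:lower} and \ref{s:noentropy}, respectively. Appendix \ref{s:A} records a chain rule and a comparison principle.

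\subsection{Notation}
We set $\nu:=-\gamma\in[0,2]$. Constants that depend only on $d$, $\gamma$, $m_0$, $M_0$, $E_0$ and $H_0$ are called universal. The symbols $\lesssim$, $\approx$ and $O(\cdot)$ hide universal constants, which do not involve $H_0$ when \eqref{e:H} is not assumed. We write $z=(t,x,v)$, $v=(v_1,v')\in\R\times\R^{d-1}$, $\hat v=v/|v|$, and
\[
|v\wedge\xi|^2=|v|^2|\xi|^2-(v\cdot\xi)^2=\sum_{i<j}(v_i\xi_j-v_j\xi_i)^2,\qquad Q_r=(-r,0)\times B_r\times B_r.
\]
A bounded weak solution is a nonnegative function $f\in L^\infty$ with $\nabla_vf\in L^2_{\rm loc}$ that solves the equation in the sense of distributions. By \cite{GIMV}, weak solutions of equations of the form \eqref{e:landau} are continuous if they are bounded, the coefficients are locally bounded, and $\bar a$ is locally uniformly elliptic. By Section \ref{s:coeff}, this applies to every bounded weak solution satisfying \eqref{e:M} and \eqref{e:E}. We always use the continuous representative.

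\section{Estimates for the coefficients}\label{s:coeff}

In this section $(t,x)$ is fixed and omitted. We will often use that \eqref{e:M} and \eqref{e:E} imply
\begin{equation}\label{e:near}
\int_{\mathcal B(v)}f\lesssim\br v^{-2},\qquad\text{where }\mathcal B(v):=B_{\br v/4}(v).
\end{equation}

\begin{lemma}\label{l:mass}
Assume \eqref{e:M}, \eqref{e:E} and \eqref{e:H}. Then $\int_Ef\lesssim1/\log(1/|E|)$ whenever $|E|\leq1/2$. Moreover, for $0<\tau\leq1/16$,
\[
\int_{B_{\br v\sqrt\tau}(v)}f\lesssim\frac1{\br v^2+|\log\tau|}.
\]
\end{lemma}

\begin{proof}
Since $f(\log f)_-\leq|v|^2f+e^{-|v|^2/2}$, we have $\int f(\log f)_+\lesssim1$. The first claim follows by splitting $E$ according to whether $f\leq|E|^{-1/2}$. For the second, let $c>0$ be a small dimensional constant. If $\tau\geq c\br v^{-4}$, then $|\log\tau|\lesssim\br v^2$ and \eqref{e:near} suffices. Otherwise the ball has measure at most $\tau^{1/4}$, and we combine the first claim with \eqref{e:near}.
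\end{proof}

The next lemma is a form of the standard ellipticity bounds; compare \cite[Lemma 2.1]{CSS}. Let $R_1:=(2E_0/m_0)^{1/2}$, so that $\int_{B_{R_1}}f\geq m_0/2$.

\begin{lemma}\label{l:a}
Assume \eqref{e:M}, \eqref{e:E} and \eqref{e:H}. Then
\begin{equation}\label{e:a}
\bar a(v)\xi\cdot\xi\approx\br v^{-\nu}\left(|\xi|^2+|v\wedge\xi|^2\right).
\end{equation}
The upper bound does not require \eqref{e:H}. The lower bound also holds if \eqref{e:H} is replaced by $f\leq N_1$ in $B_{R_1}$, with a constant depending on $N_1$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{e:wedge}
\bar a(v)\xi\cdot\xi=\int|v-v_*|^{-\nu}|(v-v_*)\wedge\xi|^2f(v_*)\dd v_*.
\end{equation}
By \eqref{e:near} and $\nu\le2$, the ball $\mathcal B(v)$ contributes $O(\br v^{-\nu}|\xi|^2)$. Outside this ball, the kernel is $\lesssim\br v^{-\nu}(|v\wedge\xi|^2+|v_*|^2|\xi|^2)$. This proves the upper bound.

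For the lower bound, $\bar a(v)\xi\cdot\xi\gtrsim\br v^{-\nu}J$, where $J=\int_{B_{R_1}}|(v-v_*)\wedge\xi|^2f(v_*)\dd v_*$. Under either hypothesis there is $\delta>0$ such that the part of $B_{R_1}$ within distance $\delta$ of any line carries mass at most $m_0/4$. Applying this to the line $v+\R\xi$ gives $J\geq\delta^2m_0|\xi|^2/4$. Since $|v\wedge\xi|^2\leq2|(v-v_*)\wedge\xi|^2+2R_1^2|\xi|^2$ for $v_*\in B_{R_1}$, we also get $|v\wedge\xi|^2\lesssim J$.
\end{proof}

\begin{lemma}\label{l:bc}
Assume \eqref{e:M} and \eqref{e:E}, and suppose $f\leq N$ in $\mathcal B(v)$. Let $r=\br v$, $\rho=\int f$ and $\Gamma=N^{\nu/d}r^{-2+2\nu/d}$. Then
\begin{align*}
\tr\bar a(v)&=(d-1)\rho\, r^{2-\nu}+O(r^{1-\nu}),\\
\bar b(v)&=(d-1)\rho\, r^{-\nu}v+O\big(r^{-\nu}+(r^{-\nu}\Gamma)^{1/2}\big),\\
\bar c(v)&=(d-1)(d-\nu)\rho\, r^{-\nu}+O(r^{-1-\nu}+\Gamma).
\end{align*}
\end{lemma}

\begin{proof}
Each quantity is the convolution of $f$ with a kernel $k$ that is smooth away from the origin and homogeneous of degree $\mu\in\{2-\nu,1-\nu,-\nu\}$. Let $|v|\geq1$ and $v_*\notin\mathcal B(v)$. Then
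\[
|k(v-v_*)-k(v)|\lesssim r^{\mu-1}\br{v_*}^2.
\]
Indeed, this is the mean value theorem if $|v_*|\leq r/2$, and otherwise both terms are $O(r^{\mu-2}|v_*|^2)$. With \eqref{e:near}, it follows that the complement of $\mathcal B(v)$ contributes $\rho k(v)+O(r^{\mu-1})$. If $|v|\leq1$, this contribution and the stated main terms are all $O(1)$.

In $\mathcal B(v)$, by \eqref{e:near},
\[
\int_{\mathcal B(v)}|v-v_*|^{2-\nu}f\dd v_*\lesssim r^{-\nu},\qquad\int_{\mathcal B(v)}|v-v_*|^{-\sigma}f\dd v_*\lesssim N^{\sigma/d}r^{-2+2\sigma/d}\quad(0\leq\sigma<d),
\]
where we split the second integral at $|v-v_*|=(Nr^2)^{-1/d}$. If $\nu<d$, we take $\sigma=\nu$ and use Cauchy--Schwarz for $\bar b$. If $\nu=d=2$, then $\bar c=2\pi f\leq2\pi\Gamma$, and we take $\sigma=1$ for $\bar b$.
\end{proof}

\section{Local estimates}\label{s:local}

For $\kappa\in[0,1/64]$, consider the $d-1$ vector fields
\[
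X_\kappa:=(1+\kappa v_1)\nabla_{v'}-v'\partial_{v_1}.
\]
They are tangent to the level sets of $v_1+\frac\kappa2v_1^2+\frac12|v'|^2$. In Section \ref{s:global}, these level sets will be rescaled spheres. The main case in the next two results is (a). Case (b) is only needed for Theorem \ref{t:noentropy}.

\begin{lemma}\label{l:averaging}
Let $h\geq0$, $S_0$ and $S_1$ be compactly supported in $Q_1$, with $L^1$ norms at most $1$, and let
\[
\partial_th+v\cdot\nabla_xh=\nabla_v\cdot S_1+S_0.
\]
Assume one of the following:
\begin{enumerate}
\item[(a)] $\|X_\kappa h\|_{L^1}\leq1$ for some $\kappa\in[0,1/64]$;
\item[(b)] $\|h(\cdot,\cdot,\cdot+y)-h\|_{L^1}\leq|y|^{1/2}$ for all $y\in\R^d$.
\end{enumerate}
Then $\|h\|_{L^q_{t,x}L^1_v}\leq C$, where $q\in(1,\frac d{d-1}]$ and $C$ depend only on $d$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $d$. Let $\bar h=\int h\dd v$, $\beta=1/(8d)$ and $\phi\in C_c^\infty(\R^{1+d})$. We will construct a continuous function $I$ on an interval $[0,s_0]$, with $I(0)=\iint\bar h\phi\dd x\dd t$, such that
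\begin{equation}\label{e:I}
|I'(s)|\leq Cs^{\beta-1}\|\phi\|_{L^\infty},\qquad\int_\sigma^{2\sigma}|I(s)|\dd s\leq C\sigma^{-2d}\|\phi\|_{L^1}
\end{equation}
for $0<s\leq s_0$ and $0<\sigma\leq s_0/2$. These bounds give
\[
|I(0)|\leq C\left(\sigma^\beta\|\phi\|_{L^\infty}+\sigma^{-2d-1}\|\phi\|_{L^1}\right),
\]
which is trivially true for $\sigma>s_0/2$ as well. Approximating an indicator function and optimizing in $\sigma$, we get $\int_E\bar h\leq C|E|^\delta$ with $\delta=\beta/(\beta+2d+1)$. Thus $|\{\bar h>\lambda\}|\leq C\lambda^{-1/(1-\delta)}$. Since $\bar h$ has bounded support, the lemma follows.

To construct $I$, fix a smooth probability density $\mu(m)$ with compact support in $\Omega:=B_1(2e_1)\subset\R^d$.

\emph{Case (a).} We first straighten the level sets. Let $w_1=v_1+\frac\kappa2v_1^2+\frac12|v'|^2$ and $w'=v'$. This maps $B_1$ into $B_2$, with inverse
\begin{equation}\label{e:V}
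v=V(w)=(\psi(w),w'),\qquad\psi(w)=\frac{2w_1-|w'|^2}{1+\sqrt{1+\kappa(2w_1-|w'|^2)}}.
\end{equation}
The function $\psi$ is smooth in $B_3$, uniformly in $\kappa$, and satisfies there
\[
\partial_1\psi=\frac1{1+\kappa\psi}\in[\tfrac12,2],\qquad\nabla_{w'}\psi=-\frac{w'}{1+\kappa\psi},\qquad\partial_2^2\psi\leq-\frac12.
\]
In particular, $\nabla_{w'}=(1+\kappa v_1)^{-1}X_\kappa$. The function $\tilde h=h(t,x,V(w))\,\partial_1\psi(w)$ has $\int\tilde h\dd w=\bar h$ and solves
\[
\partial_t\tilde h+V(w)\cdot\nabla_x\tilde h=\nabla_w\cdot\tilde S_1+\tilde S_0,
\]
where $\tilde h$, $\nabla_{w'}\tilde h$, $\tilde S_0$ and $\tilde S_1$ are supported in $\{|w|<2\}$ and have $L^1$ norms at most $C$.

For $m=(m_1,m')\in\Omega$, $w\in B_2$ and small $s\geq0$, define
\[
\xi(s)=s^\beta m_1e_2+s^{2\beta}(0,m'),\qquad Y(s,w,m)=\int_0^1V\big(w+\xi(\theta s)-\xi(s)\big)\dd\theta,
\]
\[
\Phi=\phi(t+s,x+sY),\qquad I(s)=\int\tilde h(t,x,w)\,\Phi\,\mu(m)\dd m\dd w\dd x\dd t.
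\]
Since $\partial_s(sY)=V(w)-s(\dot\xi\cdot\nabla_w)Y$, we have $\partial_s\Phi=(\partial_t+V(w)\cdot\nabla_x)\Phi-\dot\xi\cdot\nabla_w\Phi$. Hence
\begin{equation}\label{e:Iprime}
I'(s)=\int\left[\tilde S_1\cdot\nabla_w\Phi-\tilde S_0\Phi+(\dot\xi\cdot\nabla_w\tilde h)\Phi\right]\mu\dd m\dd w\dd x\dd t.
\end{equation}
The first component of $\dot\xi$ vanishes and $|\dot\xi|\leq Cs^{\beta-1}$, so the last two terms obey the first bound in \eqref{e:I}.

For the remaining term, we show that $m\mapsto Y$ is nondegenerate. For $\lambda>0$, let $p_\lambda(\theta)=\frac{1+\lambda}\lambda(1-\theta^\lambda)$, which is a probability density on $[0,1]$. Then
\begin{align*}
\partial_{m_1}Y&=-\frac{\beta s^\beta}{1+\beta}\Big(e_2+e_1\int_0^1p_\beta\,\partial_2\psi\dd\theta\Big),\\
\partial_{m_j}Y&=-\frac{2\beta s^{2\beta}}{1+2\beta}\Big(e_j+e_1\int_0^1p_{2\beta}\,\partial_j\psi\dd\theta\Big),\qquad j\geq2,
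\end{align*}
with the derivatives of $\psi$ evaluated at $w+\xi(\theta s)-\xi(s)$. Therefore
\[
|\det D_mY|=c\,s^{(2d-1)\beta}\left|\int_0^1(p_\beta-p_{2\beta})\,\partial_2\psi\big(w+\xi(\theta s)-\xi(s)\big)\dd\theta\right|.
\]
By Taylor's formula,
\[
\partial_2\psi\big(w+\xi(\theta s)-\xi(s)\big)=\partial_2\psi(w)+s^\beta m_1(\theta^\beta-1)\partial_2^2\psi(w)+O(s^{2\beta}).
\]
The quantity $\int_0^1p_\lambda\theta^\beta\dd\theta=\frac{1+\lambda}{(1+\beta)(1+\beta+\lambda)}$ is strictly increasing in $\lambda$. Since $m_1\geq1$ and $|\partial_2^2\psi|\geq1/2$, we conclude that for $s_0$ small,
\begin{equation}\label{e:det}
|\det D_mY|\geq cs^{2d\beta}=cs^{1/4},\qquad0<s\leq s_0.
\end{equation}

The first and second derivatives of $Y$ in $(w,m)$ are bounded. Thus the vector $Z_j=(D_mY)^{-1}\partial_{w_j}Y$ satisfies $|Z_j|+|D_mZ_j|\leq Cs^{-1/2}$. Since $\partial_{w_j}\Phi=Z_j\cdot\nabla_m\Phi$, integration by parts in $m$ gives
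\[
\left|\int\nabla_w\Phi\,\mu\dd m\right|\leq Cs^{-1/2}\|\phi\|_{L^\infty}.
\]
With \eqref{e:Iprime}, this proves the first bound in \eqref{e:I}.

By \eqref{e:det} and the bounds on the derivatives, we can cover $\Omega$ by $Cs^{-d/4}$ balls of radius $cs^{1/4}$ such that $m\mapsto Y$ is injective on the part of $\Omega$ in each ball. Changing variables in each of them,
\[
\int|\Phi|\,\mu\dd m\leq Cs^{-d-(d+1)/4}\|\phi(t+s,\cdot)\|_{L^1}\leq Cs^{-2d}\|\phi(t+s,\cdot)\|_{L^1}.
\]
Integrating in $s$, and then against $\tilde h$, gives the second bound in \eqref{e:I}.

\emph{Case (b).} Here we take $\Phi=\phi(t+s,x+sv+s^{3/2}m)$ and $I(s)=\int h\Phi\mu\dd m\dd z$, with $s_0=1$. The second bound in \eqref{e:I} follows by changing variables in $m$. We have
\[
\partial_s\Phi=(\partial_t+v\cdot\nabla_x)\Phi+\frac3{2s}m\cdot\nabla_m\Phi,\qquad\nabla_v\Phi=s^{-1/2}\nabla_m\Phi.
\]
As before, the transport term contributes at most $Cs^{-1/2}\|\phi\|_{L^\infty}$ to $|I'(s)|$. Since $\nabla\cdot(m\mu)$ has integral zero, the other term contributes
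\[
-\frac3{2s}\int\left[h(t,x,v-s^{1/2}m)-h(t,x,v)\right]\phi(t+s,x+sv)\,\nabla\cdot(m\mu)\dd m\dd z,
\]
whose absolute value is at most $Cs^{-3/4}\|\phi\|_{L^\infty}$.
\end{proof}

We now run Moser's iteration. The point is that the degeneracy $\eta$ does not enter Lemma \ref{l:averaging}. It appears only in a Sobolev inequality in $v$, where it can be absorbed into the measure.

\begin{proposition}\label{p:local}
Let $g\geq0$ be a bounded weak solution of
\begin{equation}\label{e:FP}
\partial_tg+v\cdot\nabla_xg=\nabla_v\cdot(A\nabla_vg+Bg)\qquad\text{in }Q_1,
\end{equation}
where $A$ is symmetric, $0\leq A\leq\Lambda I$, and $B$ and $\nabla_v\cdot B$ are bounded. Write $\cE(u)=\int(A\nabla_vu\cdot\nabla_vu+u^2)\dd v$. Suppose that for a.e.\ $(t,x)$, all $u\in H_0^1(B_1)$ and all $\eps\in(0,1)$,
\begin{equation}\label{e:form}
\int\left(|B|^2+|\nabla_v\cdot B|\right)u^2\dd v\leq\eps\,\cE(u)+\Lambda\eps^{-\Lambda}\int u^2\dd v.
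\end{equation}
Suppose also that one of the following holds for a.e.\ $(t,x)$ and all such $u$:
\begin{enumerate}
\item[(a)] $\int(\eta^2|\partial_{v_1}u|^2+|X_\kappa u|^2)\dd v\leq\Lambda\cE(u)$, with fixed $\eta\in(0,1]$ and $\kappa\in[0,1/64]$;
\item[(b)] $\|u\|_{H^{1/2}(\R^d)}^2\leq\Lambda\cE(u)$, in which case we set $\eta=1$.
\end{enumerate}
Then, with $C$ depending only on $d$ and $\Lambda$,
\[
\|g\|_{L^\infty(Q_{1/2})}\leq C\eta^{-1}\|g\|_{L^1(Q_1)}.
\]
\end{proposition}

\begin{proof}
Let $p\geq2$, $1/2\leq r<r'\leq1$ and $\delta=r'-r$. For small $\delta'>0$, choose $\chi\in C_c^\infty(Q_{r'})$ with $0\leq\chi\leq1$, $\chi=1$ on $Q_r\cap\{t<-\delta'\}$, and
\[
|\nabla_v\chi|\leq C/\delta,\qquad(\partial_t+v\cdot\nabla_x)\chi\leq C/\delta.
\]
The second bound is one-sided, so $C$ does not depend on $\delta'$. Set $G=g^{p/2}$, $u=\chi G$ and $h=u^2$. By the chain rule \eqref{e:chain}, $\partial_th+v\cdot\nabla_xh=\nabla_v\cdot S_1+S_0$, where, writing $\nabla=\nabla_v$,
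\begin{align*}
S_1&=2uA(\nabla u-G\nabla\chi)+Bu^2,\\
S_0&=-\tfrac{4(p-1)}p\chi^2A\nabla G\cdot\nabla G-4\chi GA\nabla G\cdot\nabla\chi-2\chi G^2B\cdot\nabla\chi\\
&\qquad+(p-1)(\nabla\cdot B)u^2+2\chi G^2(\partial_t+v\cdot\nabla_x)\chi.
\end{align*}
Since $4(p-1)/p\geq2$, Young's inequality gives
\begin{equation}\label{e:S0}
S_0+\tfrac12A\nabla u\cdot\nabla u\leq p\left(|B|^2+|\nabla\cdot B|\right)u^2+C\delta^{-2}G^2\mathbf 1_{Q_{r'}}.
\end{equation}
Note that $\int S_0\dd z=0$. Integrating \eqref{e:S0} and using \eqref{e:form} with $\eps=1/(4p)$, we find
\[
\iint\cE(u)\dd x\dd t\leq C\mathcal N,\qquad\mathcal N:=p^{\Lambda+1}\delta^{-2}\int_{Q_{r'}}g^p\dd z.
\]
The right side of \eqref{e:S0} then has integral at most $C\mathcal N$, so $\|S_0\|_{L^1}=2\|(S_0)_+\|_{L^1}\leq C\mathcal N$. By Cauchy--Schwarz and \eqref{e:form}, also $\|h\|_{L^1}+\|S_1\|_{L^1}\leq C\mathcal N$. In case (a), $\|X_\kappa h\|_{L^1}=2\|uX_\kappa u\|_{L^1}\leq C\mathcal N$. In case (b), the inequality $\|u(\cdot+y)-u\|_{L^2_v}\leq C|y|^{1/2}\|u\|_{H^{1/2}_v}$ gives $\|h(\cdot,\cdot,\cdot+y)-h\|_{L^1}\leq C\mathcal N|y|^{1/2}$. In both cases, Lemma \ref{l:averaging} yields
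\begin{equation}\label{e:gainx}
\|h\|_{L^q_{t,x}L^1_v}\leq C\mathcal N.
\end{equation}

Next, $\|u\|_{L^{2q}_v}^2\leq C\eta^{1/q-1}\cE(u)$. In case (b), this is the embedding $H^{1/2}\subset L^{2q}$. In case (a), it is the embedding $H^1\subset L^{2q}$ applied to $w\mapsto u(V(\eta w_1,w'))$, with $V$ as in \eqref{e:V}; the squared $H^1$ norm of this function is at most $C\eta^{-1}\cE(u)$. Hence
\begin{equation}\label{e:gainv}
\|h\|_{L^1_{t,x}L^q_v}\leq C\eta^{1/q-1}\mathcal N.
\end{equation}
Let $k=2q/(q+1)>1$. By H\"older's inequality, \eqref{e:gainx} and \eqref{e:gainv},
\[
\|h\|_{L^k}\leq\|h\|_{L^q_{t,x}L^1_v}^{1/2}\|h\|_{L^1_{t,x}L^q_v}^{1/2}\leq C\eta^{1/k-1}\mathcal N.
\]
Denote by $\|\cdot\|_{p,r}$ the norm of $L^p(Q_r,\eta^{-1}\mathrm dz)$. Letting $\delta'\to0$, we have proved
\[
\|g\|_{kp,r}\leq\left(Cp^{\Lambda+1}\delta^{-2}\right)^{1/p}\|g\|_{p,r'},
\]
with $C$ independent of $\eta$. We iterate this with exponents $p_j=2k^j$ and gaps $2^{-j-1}\delta$ between consecutive radii, and obtain
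\[
\|g\|_{\infty,r}\leq C\delta^{-k/(k-1)}\|g\|_{2,r'}\leq\tfrac12\|g\|_{\infty,r'}+C\delta^{-2k/(k-1)}\|g\|_{1,1}.
\]
Finally, apply this along the radii $r_j=1-\theta^j/2$, where $\theta<1$ satisfies $\theta^{2k/(k-1)}>1/2$. Since $g$ is bounded, summing the geometric series gives $\|g\|_{\infty,1/2}\leq C\|g\|_{1,1}$.
\end{proof}

\section{Global estimates}\label{s:global}

Let $f$ be as in Theorem \ref{t:main}. We first apply Proposition \ref{p:local} on a time interval short enough that the singular parts of $\bar b$ and $\bar c$ are harmless.

\begin{lemma}\label{l:pointwise}
Let $z_0=(t_0,x_0,v_0)\in(0,T_0)\times\R^{2d}$, $R=\br{v_0}$ and $\tau\in(0,1/64]$, with $T:=\tau R^\nu\leq t_0/2$. Suppose that $f\leq N$ in $[t_0-T,t_0]\times\R^d\times B_{R/2}(v_0)$, and that
\begin{equation}\label{e:small}
TN^{\nu/d}\leq1.
\end{equation}
Then $f(z_0)\leq C_0W(R,\tau)$, with $C_0$ universal.
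\end{lemma}

\begin{proof}
After a rotation, $v_0=|v_0|e_1$. Let
\[
\ell=\max\{\sqrt\tau,R\tau\},\qquad\eta=\sqrt\tau/\ell,\qquad D=\operatorname{diag}(\ell,R\sqrt\tau,\dots,R\sqrt\tau),
\]
and define
\[
g(t,x,v)=f(t_0+Tt,\;x_0+Ttv_0+TDx,\;v_0+Dv).
\]
This function solves \eqref{e:FP} in $Q_1$, with $A=TD^{-1}\bar aD^{-1}$, $B=TD^{-1}\bar b$ and $\nabla_v\cdot B=T\bar c$. Since $\ell\leq R\sqrt\tau\leq R/8$, the velocity $\tilde v=v_0+Dv$ satisfies $\br{\tilde v}\approx R$ and $\mathcal B(\tilde v)\subset B_{R/2}(v_0)$ for $v\in B_1$.

As $\nu\leq d$, we have $T\Gamma\leq1$ in Lemma \ref{l:bc}. That lemma gives
\[
|B|\lesssim\frac{TR^{1-\nu}+(TR^{-\nu})^{1/2}(T\Gamma)^{1/2}}\ell\leq\frac{R\tau+\sqrt\tau}\ell\leq2,\qquad|\nabla_v\cdot B|\lesssim\tau+T\Gamma\leq2.
\]
Thus \eqref{e:form} holds with a universal $\Lambda$.

Next, apply \eqref{e:a} at the point $\tilde v=(|v_0|+\ell v_1,R\sqrt\tau\,v')$ to the vector $\sqrt\tau D^{-1}\xi=(\eta\xi_1,\xi'/R)$. We get
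\[
A\xi\cdot\xi\approx\eta^2\xi_1^2+\frac{|\xi'|^2}{R^2}+\left|\frac{|v_0|+\ell v_1}R\,\xi'-\eta R\sqrt\tau\,\xi_1v'\right|^2+\tau|v'\wedge\xi'|^2.
\]
Since $\eta R\sqrt\tau=\min\{1,R\sqrt\tau\}$, this shows that $A\lesssim I$. If $R\sqrt\tau>1$, then $|v_0|=R$ and $\ell=R\tau$, and the third term equals $|(1+\tau v_1)\xi'-\xi_1v'|^2$. If $R\sqrt\tau\leq1$, then $\eta=1$, and either $R=1$ or $|v_0|+\ell v_1\geq R/2$, so $A\gtrsim I$. In both cases, hypothesis (a) of Proposition \ref{p:local} holds with $\kappa=\tau$ and a universal $\Lambda$. Therefore
\[
f(z_0)\lesssim\eta^{-1}\|g\|_{L^1(Q_1)}\lesssim\frac1{\eta\det D}\operatorname*{ess\,sup}_{t,x}\int_{B_{R\sqrt\tau}(v_0)}f\dd v.
\]
Since $\eta\det D=R^{d-1}\tau^{d/2}$, the conclusion follows from Lemma \ref{l:mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $\tau_*\in(0,1/64]$ to be chosen, let
\[
\bar\tau(t,v)=\min\{\tau_*,\tfrac12t\br v^{-\nu}\},\qquad U(t,v)=W(\br v,\bar\tau(t,v)).
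\]
The function \eqref{e:W} changes by a bounded factor when $R$ and $\tau$ do. Hence there is $C_1$, depending only on $d$, such that
\begin{equation}\label{e:doubling}
U(t,v)\leq C_1U(t_0,v_0)\qquad\text{if }t_0/2\leq t\leq t_0\text{ and }|v-v_0|\leq\br{v_0}/2.
\end{equation}
Let $L=4C_0C_1$. Since $R^2+|\log\tau|\geq R|\log\tau|^{1/2}$,
\begin{equation}\label{e:critical}
\tau R^\nu\big(LW(R,\tau)\big)^{\nu/d}\leq L^{\nu/d}\,\tau^{1-\nu/2}\,|\log\tau|^{-\nu/(2d)}.
\end{equation}
The right side tends to zero with $\tau$ for each $\nu\in[0,2]$, including $\nu=2$. Fix a universal $\tau_*$ such that it is at most $1$ for $\tau\leq\tau_*$.

For $\eps>0$, the number $K=\sup f/(U+\eps)$ is finite, because $f$ is bounded. Choose $z_0$ with $f(z_0)\geq\frac12K(U(t_0,v_0)+\eps)$, and let $R=\br{v_0}$. By \eqref{e:doubling},
\[
f\leq N:=2C_1f(z_0)\qquad\text{in }[t_0/2,t_0]\times\R^d\times B_{R/2}(v_0).
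\]
Suppose that $f(z_0)>2C_0U(t_0,v_0)$. Since $W(R,\tau)\to\infty$ as $\tau\to0$, there is $\tau<\bar\tau(t_0,v_0)$ with $f(z_0)=2C_0W(R,\tau)$. Then $N=LW(R,\tau)$, and \eqref{e:small} holds by \eqref{e:critical}. Lemma \ref{l:pointwise} gives $f(z_0)\leq C_0W(R,\tau)$, a contradiction.

Thus $f(z_0)\leq2C_0U(t_0,v_0)$, and $K\leq4C_0$. Letting $\eps\to0$, we get
\[
f\leq4C_0U\lesssim W\big(\br v,\min\{1,t\br v^{-\nu}\}\big).
\]
Dropping the logarithm gives \eqref{e:main}.
\end{proof}

\begin{remark}\label{r:entropy}
The hypothesis \eqref{e:H} was used only for the lower bound in \eqref{e:a} and for the logarithm in Lemma \ref{l:mass}. If $\nu<2$, the logarithm is not needed in \eqref{e:critical}. In that case the same proof, with \eqref{e:near} in place of Lemma \ref{l:mass} and $R^{-d-1}\tau^{-d/2}$ in place of $W$, derives \eqref{e:main} from \eqref{e:M}, \eqref{e:E} and \eqref{e:a} alone.
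\end{remark}

By \eqref{e:main} and $\nu\leq2\leq d$, we may from now on use Lemma \ref{l:bc} with
\begin{equation}\label{e:Gamma}
\Gamma\lesssim r^{-1-\nu}(1+r^\nu/t),\qquad r=\br v.
\end{equation}

\section{Gaussian bounds for large times}\label{s:gaussian}

At large speeds, the equation for radial functions is, to leading order, a transport toward the origin. We use a barrier that follows this transport at the slowest speed allowed by \eqref{e:M}.

\begin{proof}[Proof of Theorem \ref{t:gaussian}]
Let $\phi>0$ be a function of $r=|v|\geq1$. Then $\bar a:D^2\phi=a_r\phi''+(\tr\bar a-a_r)\phi'/r$, where $a_r=\bar a\hat v\cdot\hat v\lesssim r^{-\nu}$. For $t\geq r^\nu$, Lemma \ref{l:bc} and \eqref{e:Gamma} give
\begin{equation}\label{e:radial}
\bar a:D^2\phi+\bar c\phi\leq(d-1)\rho\,r^{-\nu}\big(r\phi'+(d-\nu)\phi\big)+Cr^{-\nu}\big(|\phi''|+|\phi'|+\phi/r\big).
\end{equation}
For $\phi=e^{-\alpha r^2}$, the right side is negative if $\alpha$ is small and $r\geq R_0$, with $\alpha$ and $R_0$ universal, as in \cite[Lemma 5.1]{CSS}.

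Let $\lambda=(d-1)m_0$ and $J=r^\nu+\nu\lambda s$. For $s\geq0$, define
\[
\Psi(s,r)=\begin{cases}e^{1/\sqrt r}\,r^{\nu-d}J^{-1-1/\nu},&\nu>0,\\ e^{1/\sqrt r}\,r^{-d-1}e^{-\lambda s},&\nu=0.\end{cases}
\]
In both cases $|\Psi'|+|\Psi''|\lesssim\Psi/r$, and
\[
\partial_s\Psi=-\frac{(1+\nu)\lambda}J\Psi,\qquad r\Psi'+(d-\nu)\Psi=-\left(\frac1{2\sqrt r}+\frac{(1+\nu)r^\nu}J\right)\Psi.
\]
Since $(d-1)\rho\geq\lambda$, it follows from \eqref{e:radial}, after increasing $R_0$, that
\[
\bar a:D^2\Psi+\bar c\Psi\leq\partial_s\Psi+r^{-\nu}\left(\frac Cr-\frac\lambda{2\sqrt r}\right)\Psi\leq\partial_s\Psi\qquad\text{for }r\geq R_0,\ t\geq r^\nu.
\]

Fix $(t_0,x_0,v_0)$. If $t_0\br{v_0}^{-\nu}\leq2$ or $|v_0|\leq R_0$, the desired bound follows from Theorem \ref{t:main}, so assume that neither holds.

If $\nu>0$, let $T=t_0/2$ and $L=T^{1/\nu}>|v_0|$, and consider the region $T\leq t\leq2T$, $R_0\leq r\leq L$. There $t\geq r^\nu$, and $f\lesssim r^{-d-1}$ by Theorem \ref{t:main}. Moreover, $\Psi(0,r)\geq r^{-d-1}$, and $\Psi(s,L)\gtrsim L^{-d-1}$ for $s\leq T$. Hence, for a universal $K$, the supersolution $K(e^{-\alpha r^2}+\Psi(t-T,r))$ is strictly larger than $f$ at $t=T$, at $r=R_0$ and at $r=L$. By Lemma \ref{l:comparison},
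\[
f(t_0,x_0,v_0)\leq K\left(e^{-\alpha|v_0|^2}+\Psi(T,|v_0|)\right)\lesssim e^{-\alpha|v_0|^2}+|v_0|^{\nu-d}t_0^{-1-1/\nu}.
\]
The last term is $W(|v_0|,t_0|v_0|^{-\nu})$.

If $\nu=0$, then $\bar c\leq C$. We compare $f$ with $K(e^{-\alpha r^2}+\Psi(t-1,r))+\eps e^{Ct}$ in the region $1\leq t\leq t_0$, $R_0\leq r\leq L$, where $L>|v_0|$ is so large that $f<\eps$ at $r=L$. Then we let $\eps\to0$.
\end{proof}

\section{Lower bounds}\label{s:lower}

The examples consist of a fixed bulk and a small group of fast particles. We follow the fast particles with test functions.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
We keep writing $d$ for the dimension. Fix a probability density $\varphi\in C_c^\infty(B_1)$. For $L\geq1$ and $\eps\in(0,1]$, let
\[
f_{in}(v)=(1-m)\varphi(v)+m\,\eps^{-d}\varphi\Big(\frac{v-Le_1}\eps\Big),\qquad m=\frac1{L^2+|\log\eps^2|}.
\]
This function has mass $1$ and energy at most $5$. By convexity, its entropy is at most $\int\varphi\log\varphi+d$. By \cite[Theorem 1.2]{GS}, for $d=3$ and $\gamma\in[-3,1]$, the homogeneous Landau equation has a global classical solution for any nonnegative initial data bounded by a Maxwellian. This solution is bounded on finite time intervals, conserves mass and energy, and has nonincreasing entropy. So \eqref{e:M}, \eqref{e:E} and \eqref{e:H} hold with constants independent of $L$ and $\eps$.

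For test functions $\phi(t,v)$ with compact support in $v$,
\begin{equation}\label{e:dual}
\frac{\mathrm d}{\mathrm dt}\int f\phi\dd v=\int f\cL\phi\dd v,\qquad\cL:=\partial_t+\bar a:D_v^2-2\bar b\cdot\nabla_v.
\end{equation}
Let $r=|v|\geq1$ and $\omega=1+(r^\nu/t)^{1/2}$. By Lemmas \ref{l:a} and \ref{l:bc} and \eqref{e:Gamma},
\begin{equation}\label{e:Lr}
\begin{gathered}
\cL r=-(d-1)r^{1-\nu}+O(r^{-\nu}\omega),\qquad|\cL\hat v|\lesssim r^{-\nu}\omega,\\
\bar a\nabla r\cdot\nabla r+\sum_i\bar a\nabla\hat v_i\cdot\nabla\hat v_i\lesssim r^{-\nu}.
\end{gathered}
\end{equation}
The statement allows us to change $R$ and $\tau$ by bounded factors. We may therefore assume that $R$ is large, and that either $\tau$ is small, or $\tau\geq64$ and $\nu>1$. Below, $K$ is a large constant, fixed before these thresholds for $R$ and $\tau$.

\emph{Case 1: $\tau$ is small.} We assume in particular that $\tau\leq K^{-4}$. Take $L=R$, $\eps=\sqrt\tau$ and $T=\tau R^\nu$. Let $\varrho(t)$ solve $\dot\varrho=-(d-1)\varrho^{1-\nu}$ with $\varrho(0)=R$, so that $R/2\leq\varrho\leq R$ on $[0,T]$. Let $\chi\in C_c^\infty(\R^{1+d};[0,1])$ be supported in $B_1$ and equal to $1$ on $B_{1/2}$, and set
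\[
\phi(t,v)=\chi\left(\frac{r-\varrho(t)}{K\sqrt\tau},\frac{\hat v-e_1}{K\sqrt\tau}\right).
\]
On the support of $\phi$ we have $|r-\varrho|\leq1$, so $|r^{1-\nu}-\varrho^{1-\nu}|\lesssim R^{-\nu}$. By \eqref{e:Lr},
\[
|\cL\phi|\lesssim\frac1{K\sqrt{tT}}+\frac1{K^2T},\qquad0<t\leq T.
\]
The support of $\phi(t,\cdot)$ lies in the ball of center $\varrho e_1$ and radius $2\varrho\tau^{1/4}$, which carries mass $O(m)$ by Lemma \ref{l:mass}. These bounds are uniform in $K$. Also, $\phi(0,\cdot)=1$ on $B_\eps(Re_1)$. Thus \eqref{e:dual} gives, for $K$ large,
\[
\int f(T,v)\phi(T,v)\dd v\geq m-Cm/K\geq m/2.
\]
The support of $\phi(T,\cdot)$ has measure $O(R^{d-1}(K\sqrt\tau)^d)$. At some point of it, $f(T,v)\gtrsim mR^{1-d}\tau^{-d/2}=W(R,\tau)$.

\emph{Case 2: $\tau\geq64$ and $\nu>1$.} Take $T=\tau R^\nu$, $L=T^{1/\nu}\geq8R$ and $\eps=1$, so that $m=L^{-2}$. Let $\sigma=L^{\nu-1}=T/L$ and
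\[
Z=\frac{r^\nu-L^\nu}\nu+(d-1)t,\qquad\Theta=K\sigma\left(2+\sqrt{t/T}\right)-Kr^{\nu-1}-\sqrt{\sigma^2+Z^2}.
\]
On the set $P=\{\Theta>0,\ r\geq R,\ 0<t\leq T\}$, we have $r^{\nu-1}\leq3\sigma$ and $|Z|\leq3K\sigma=3KT/L$. For $R$ large, the last quantity is a small multiple of $T$. Consequently, $P$ does not meet $\{t=T\}$, and $t\approx T$ at the points of $P$ with $r\leq L/2$. Considering $r\leq L/2$ and $r\geq L/2$ separately, we find
\begin{equation}\label{e:omega}
\frac\omega r\lesssim\frac1r+\frac\sigma{\sqrt{tT}}\qquad\text{in }P.
\end{equation}
By \eqref{e:Lr}, in $P$ we have
\[
|\cL Z|\lesssim\frac\omega r,\qquad\frac{\bar a\nabla Z\cdot\nabla Z}\sigma\lesssim\frac{r^{\nu-2}}\sigma\lesssim\frac1r,\qquad\cL r^{\nu-1}=-\frac{(\nu-1)(d-1)}r+O\Big(\frac\omega{r^2}\Big).
\]
Together with \eqref{e:omega}, this shows that for $K$ large and $R\geq K$,
\[
\cL\Theta\geq\frac{K\sigma}{2\sqrt{tT}}+\frac{K(\nu-1)(d-1)}r-C\Big(1+\frac Kr\Big)\frac\omega r\geq0\qquad\text{in }P.
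\]
On $B_1(Le_1)$ at $t=0$, we have $|Z|\lesssim\sigma$ and $r^{\nu-1}\leq3\sigma/2$, so $\Theta\geq\sigma$ there if $K$ is large. We now fix $K$.

Let $\zeta\geq0$ be smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$, and let $\phi=\zeta(r/R)(\Theta/\sigma)_+^3$. By convexity, $\cL(\Theta_+^3)\geq0$ in $P$. The terms of $\cL\phi$ in which $\zeta$ is differentiated vanish outside $P'=P\cap\{r\leq2R\}$. There they are $O(R^{-\nu})$, by \eqref{e:Lr} and the bounds $\omega\lesssim1$ and $\Theta+|\partial_r\Theta|\lesssim\sigma$. Since $|Z|\leq3K\sigma$ in $P'$, we have $|P'|\lesssim R^d\sigma$. As $\phi(T,\cdot)=0$, \eqref{e:dual} gives
\[
L^{-2}\leq\int f_{in}\,\phi(0,\cdot)\dd v\lesssim R^{d-\nu}\sigma\sup_{P'}f.
\]
Thus $\sup_{P'}f\gtrsim R^{\nu-d}L^{-1-\nu}=W(R,\tau)$. Since $t\approx T$ and $|v|\approx R$ in $P'$, the proof is complete.
\end{proof}

\section{Estimates without the entropy bound}\label{s:noentropy}

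In this section $\nu<2$, and constants depend only on $d$, $\gamma$, $m_0$, $M_0$, $E_0$ and $\delta_0$. We may assume that $\delta_0\leq m_0$. Let $R_2=(2E_0/\delta_0)^{1/2}\geq R_1$, so that the mass outside $B_{R_2}$ is at most $\delta_0/2$. Under \eqref{e:NC}, the diffusion may degenerate along a line, but it still dominates a Grushin operator.

\begin{lemma}\label{l:grushin}
Let $f(v)$ be bounded and satisfy \eqref{e:M}, \eqref{e:E} and \eqref{e:NC}. For $u\in H_0^1(B_{R_2+1})$, let $\mathcal D(u)=\int\bar a\nabla u\cdot\nabla u\dd v$. Then, for all $\eps\in(0,1)$,
\begin{align}
\|u\|_{H^{1/2}}^2&\leq C\left(\mathcal D(u)+\|u\|_{L^2}^2\right),\label{e:subelliptic}\\
\int(|\bar b|^2+\bar c)u^2\dd v&\leq\eps\,\mathcal D(u)+C\eps^{-C}\|u\|_{L^2}^2.\label{e:poincare}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $u$ is smooth. Let $\bar v$ be the mean velocity of $f\mathbf 1_{B_{R_2}}$, and let $\Sigma=\int_{B_{R_2}}(v_*-\bar v)\otimes(v_*-\bar v)f\dd v_*$. By \eqref{e:NC}, $\tr\Sigma\geq\delta_0^3/2$. On the support of $u$, \eqref{e:wedge} gives
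\[
\bar a\xi\cdot\xi\geq c\int_{B_{R_2}}|(v-v_*)\wedge\xi|^2f\dd v_*\geq c\left(\frac{m_0}2|(v-\bar v)\wedge\xi|^2+(\tr\Sigma)|\xi|^2-\Sigma\xi\cdot\xi\right).
\]
Translate and rotate the coordinates so that $\bar v=0$ and $\Sigma$ is diagonal, with largest entry $\Sigma_{11}$. Then $(\tr\Sigma)|\xi|^2-\Sigma\xi\cdot\xi\geq\Sigma_{11}|\xi'|^2$, and $|v\wedge\xi|\geq|v_1\xi_2-v_2\xi_1|$. Since $v_1$ is bounded on the support of $u$,
\begin{equation}\label{e:grushin}
\int\left(|\nabla_{v'}u|^2+v_2^2|\partial_1u|^2\right)\dd v\leq C\mathcal D(u).
\end{equation}
Let $\hat u(k,v')$ be the Fourier transform of $u$ in $v_1$. Integrating by parts,
\[
\int|k||\hat u|^2\dd v_2=-2|k|\operatorname{Re}\int v_2\overline{\hat u}\,\partial_2\hat u\dd v_2\leq\int\left(|\partial_2\hat u|^2+k^2v_2^2|\hat u|^2\right)\dd v_2.
\]
With \eqref{e:grushin}, this proves \eqref{e:subelliptic}.

By Cauchy--Schwarz, $|\bar b|^2\leq C\bar c\tr\bar a\leq C\bar c$ on the support of $u$. So it is enough to prove \eqref{e:poincare} for $\bar c$, and we may assume $\nu>0$. We claim that for each $v_*$, with $y=v-v_*$,
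\begin{equation}\label{e:hardy}
\int|y|^{-\nu}u^2\dd v\leq\eps\int\left(|\nabla_{v'}u|^2+|y|^{-\nu}|y\wedge\nabla u|^2\right)\dd v+C\eps^{-C}\|u\|_{L^2}^2.
\end{equation}
Integrating this against $f(v_*)$, and using \eqref{e:wedge} and \eqref{e:grushin}, gives \eqref{e:poincare}.

If $d\geq3$, then $|y|^{-\nu}\leq(y_2^2+y_3^2)^{-\nu/2}$. The latter function belongs to $L^p(\R^2)+L^\infty(\R^2)$ for some $p>1$. Hence \eqref{e:hardy} follows from the H\"older and Gagliardo--Nirenberg inequalities in the variables $(y_2,y_3)$.

If $d=2$, regard $u$ as a function of $y$. For $r>0$ and $L\geq2$, let $S=\{|y_1|<r,\ Lr<y_2<2Lr\}$. Integrating along vertical segments gives
\[
\int_{B_r}u^2\leq\frac CL\int_Su^2+CLr^2\|\partial_2u\|_{L^2}^2.
\]
The set $S\subset B_{3Lr}$ meets each circle centered at the origin in a set of angular measure at most $C/L$. The embedding $H^1(\mathbb S^1)\subset L^\infty(\mathbb S^1)$ therefore yields
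\[
\int_{B_r}u^2\leq\frac C{L^2}\int_{B_{3Lr}}\left(u^2+|y\wedge\nabla u|^2\right)+CLr^2\|\partial_2u\|_{L^2}^2.
\]
Multiply by $\nu r^{-\nu-1}$ and integrate over $r\in(0,r_0)$ to obtain
\[
\int|y|^{-\nu}u^2\leq CL^{\nu-2}\int|y|^{-\nu}\left(u^2+|y\wedge\nabla u|^2\right)+CLr_0^{2-\nu}\|\partial_2u\|_{L^2}^2+r_0^{-\nu}\|u\|_{L^2}^2.
\]
Choosing $L$ and $r_0$ so that $L^{\nu-2}=Lr_0^{2-\nu}=c\eps$, with $c$ small, proves \eqref{e:hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:noentropy}]
Constants may now also depend on $t_1$. Let $T=\min\{1,t_1/8\}$. For $t_0\geq t_1/4$, $x_0\in\R^d$ and $|v_0|\leq R_2$, the function
\[
g(t,x,v)=f(t_0+Tt,\;x_0+Ttv_0+Tx,\;v_0+v)
\]
solves \eqref{e:FP} with $A=T\bar a$ and $B=T\bar b$. By the upper bound in Lemma \ref{l:a} and by Lemma \ref{l:grushin}, case (b) of Proposition \ref{p:local} applies. With \eqref{e:M}, it gives $f\leq N_1$ for $t\geq t_1/4$ and $|v|\leq R_2$, where $N_1$ depends only on the allowed quantities.

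By the last statement of Lemma \ref{l:a}, \eqref{e:a} holds for $t\geq t_1/4$. Remark \ref{r:entropy}, applied to $f(t_1/4+\cdot)$, then gives $f\leq C$ for $t\geq t_1/2$ and all $(x,v)$, with $C\geq1$. Thus \eqref{e:H} holds for $t\geq t_1/2$ with $H_0=M_0\log C$. We conclude by applying Theorems \ref{t:main} and \ref{t:gaussian} to $f(t_1/2+\cdot)$. For $t\geq t_1$, this shift in time changes the bounds by at most a constant factor.
\end{proof}

\appendix

\section{Chain rule and comparison principle for weak solutions}\label{s:A}

Both facts in this appendix are standard. If $g$ is a bounded weak solution of \eqref{e:FP} and $F\in C^2(\R)$, then
\begin{equation}\label{e:chain}
\begin{split}
(\partial_t+v\cdot\nabla_x)F(g)&=\nabla_v\cdot\big(A\nabla_vF(g)+BF(g)\big)-F''(g)A\nabla_vg\cdot\nabla_vg\\
&\qquad+(\nabla_v\cdot B)\big(gF'(g)-F(g)\big).
\end{split}
\end{equation}
To see this, mollify the equation in $(t,x)$, which commutes with the transport operator. Then test with $F'(g_\eps)$ times a smooth cutoff, where $g_\eps$ is the mollified function, and pass to the limit using $\nabla_vg\in L^2_{\rm loc}$. If $F'\geq0$, the same argument gives the inequality $\leq$ in \eqref{e:chain} for subsolutions of any sign.

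\begin{lemma}\label{l:comparison}
Let $f$ be a bounded weak solution of \eqref{e:landau} satisfying \eqref{e:M} and \eqref{e:E}. Let $\Omega\subset\R^d$ be a bounded open annulus and $0<s_1<s_2<T_0$. Suppose that $\phi(t,v)$ is smooth on $[s_1,s_2]\times\overline\Omega$ and satisfies $\partial_t\phi\geq\bar a:D_v^2\phi+\bar c\phi$ a.e.\ in $[s_1,s_2]\times\R^d\times\Omega$. If $f<\phi$ for $t=s_1$ and for $v\in\partial\Omega$, then $f\leq\phi$ in $[s_1,s_2]\times\R^d\times\Omega$.
\end{lemma}

\begin{proof}
The function $h=(f-\phi)_+^3$ is bounded. By continuity, it vanishes near $\{t=s_1\}$ and $\{v\in\partial\Omega\}$, locally uniformly in $x$. Apply the chain rule to the subsolution $f-\phi$ and integrate over $\Omega$. Since $\bar c$ is bounded,
\[
\partial_t\int_\Omega h\dd v+\nabla_x\cdot\int_\Omega vh\dd v\leq C\int_\Omega h\dd v.
\]
Testing with $e^{-\sqrt{1+|x|^2}}$ and applying Gronwall's lemma gives $h=0$.
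\end{proof}

\end{document}
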